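\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\newtheorem*{cor*}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\TP}{\mathbf{TP}}
\newcommand{\tG}{\mathsf{G}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\an}{\mathrm{an}}
\DeclareMathOperator{\trop}{trop}
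\DeclareMathOperator{\Trop}{Trop}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Fano}{Fano}
\DeclareMathOperator{\red}{red}
\DeclareMathOperator{\length}{length}

\title{Lifting lines on tropical hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We attach to every tropical hypersurface of degree $2n-3$ in projective
$n$-space, with full Newton polytope, an explicit zero-cycle on its set of
tropical lines.  We prove that the degree of this cycle on each connected
component equals the number of algebraic lines tropicalizing into that
component, for every lift of the hypersurface for which this number is finite.
No smoothness or genericity is assumed, the characteristic is arbitrary, and
the same holds for complete intersections.  In particular, we obtain a
combinatorial rule which distributes the $27$ lines of a cubic surface, and the
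$2875$ lines of a quintic threefold, among the isolated tropical lines and the
infinite families.  The cycle is a product of piecewise linear functions on the
space of trees, each given by a weighted Chebyshev problem.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be an algebraically closed field, complete for a nontrivial
non-Archimedean absolute value.  A form $f=\sum a_ux^u$ of degree $d$ in
$x_0,\dots,x_n$ determines the tropical form
\[ F(X)=\max_u\big(\log|a_u|+\langle u,X\rangle\big), \]
and we call $f$ a \emph{lift} of $F$.  We always assume that the coefficients
of $x_0^d,\dots,x_n^d$ are nonzero.  The \emph{tropical hypersurface} $V(F)$ is
the locus where the maximum is attained at least twice.  The tropicalization of
a line in $\PP^n$ is a tree $L_P$, determined by the logarithms
$P_{ij}=\log|p_{ij}|$ of the Pl\"ucker coordinates.  If the line lies on $V(f)$,
then $L_P$ lies on $V(F)$.

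It is therefore natural to look for the $27$ lines of a smooth cubic surface
inside its tropicalization.  Vigeland~\cite{Vig} found that there can be too
many candidates, even when $V(F)$ is tropically smooth and its coefficients are
general.  For example, put $y_i=x_i/x_0$, and suppose that $f$ has integral
coefficients and reduces to
\begin{equation}\label{eq:vig}
 1+y_3+y_1^2y_2+y_1y_3^2 .
\end{equation}
Then for every $r\ge0$ the tropical line with vertices $(0,0,0)$ and
$(-r,-r,0)$ lies on $V(F)$.  This raised the problem of counting tropical lines
correctly: one wants a rule, using only $F$, which says how many algebraic lines
belong to each isolated tropical line and to each family.

The positions which a line can take on a general smooth tropical cubic surface
are studied in~\cite{PV,JPS}.  Obstructions to lifting the members of a family
were found by Bogart and Katz~\cite{BK} and by Brugall\'e and Shaw~\cite{BS};
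see also~\cite{Gei}.  One can recover $27$ tropical lines by re-embedding the
surface~\cite{RSS,CD}, but the embedding is built from the algebraic lines
themselves.  For quintic threefolds, Mak and Ruddat~\cite{MR} counted tropical
lines with multiplicities by computer, for a particular degeneration.  We know
of no earlier rule which applies to every $F$, even for cubic surfaces.

We give such a rule in all dimensions.  Let $\tG$ be the tropical Grassmannian
of lines.  It is a balanced fan of dimension $2n-2$, and we normalize its points
by $P_{01}=0$.  For $0\le k\le d$, define a function on $\tG$ by
\begin{equation}\label{eq:tau.intro}
 \tau^F_k(P)=\min_{\substack{\alpha\in\mathbf{Z}_{\ge0}^n\\ \alpha_1+\dots+\alpha_n=k}}\
 \sup_{X\in L_P\cap\R^n}\Big(\sum_{i=1}^n\alpha_i(X_i-P_{0i})-F(0,X_1,\dots,X_n)\Big).
\end{equation}
These functions are piecewise linear, so they act on tropical cycles by taking
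corner loci.  Given tropical forms $\bF=(F_1,\dots,F_m)$ whose degrees satisfy
$\sum_\nu(d_\nu+1)=2n-2$, we obtain a zero-cycle
\[ Z_\bF=\Big(\prod_{\nu=1}^m\prod_{k=0}^{d_\nu}\big(-\tau_k^{F_\nu}\big)\Big)\cdot\tG . \]
Let $\overline\tG$ be the compactification of $\tG$ in which the $P_{ij}$ may
equal $-\infty$, and let $\Fano(\bF)\subseteq\overline\tG$ be the set of
tropical lines lying on all the $V(F_\nu)$.  For a subset $C$ of $\overline\tG$,
write $m_\bF(C)$ for the total weight of $Z_\bF$ on $C$.

\begin{thm*}
The cycle $Z_\bF$ is supported on $\Fano(\bF)$.  Let $C$ be a connected
component of $\Fano(\bF)$ and let $f_1,\dots,f_m$ be any lifts of
$F_1,\dots,F_m$.  If only finitely many lines on $V(f_1,\dots,f_m)$ tropicalize
into $C$, then their number, counted with multiplicity, is $m_\bF(C)$.
\end{thm*}

This is Theorem~\ref{thm:main}.  The multiplicity of a line is the length of the
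Fano scheme at that line.  The number $m_\bF(C)$ depends neither on the lifts
nor on $K$.  On a smooth cubic surface the finiteness hypothesis always holds
and all multiplicities are one, so we have the following.

\begin{cor*}
Let $F$ be a tropical cubic form in four variables.  The numbers $m_F(C)$ are
nonnegative integers with sum $27$.  Every smooth cubic surface lifting $F$ has
exactly $m_F(C)$ lines tropicalizing into $C$.  In particular, an isolated
tropical line $L_P$ lifts to the surface if and only if $P$ has positive weight
in $Z_F$.
\end{cor*}

The Theorem does not locate the lines inside a component of positive dimension,
and in this generality no rule depending only on $F$ can do so.  In
Section~\ref{sec:example} we show that Vigeland's family has multiplicity one.
We also show that in residue characteristic $2$ the corresponding line can move
along the family, as far as its endpoint at infinity, while $F$ stays fixed.

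The closest earlier statement is the theorem of Osserman and
Rabinoff~\cite{OR}, which compares algebraic and stable tropical intersection
numbers on each connected component of an intersection of tropical varieties.
It does not give the Theorem.  The lines on $V(f)$ are the zeros of a section
$s$ of a vector bundle $E$ on the Grassmannian.  If one trivializes $E$ and
tropicalizes the coordinates of $s$ separately, the resulting intersection
depends on the trivialization and need not be $\Fano(F)$.

Instead we give $E$ a norm which depends only on $F$.  The fiber of $E$ at a
line $\ell$ consists of the forms $g$ of degree $d$ on $\ell$, and we take
$\|g\|$ to be the supremum over $\ell$ of $|g|/\max_u|a_ux^u|$.  Then $\|s\|=1$
away from $\Fano(F)$, so the top Chern class of the normed bundle is concentrated
over $\Fano(F)$.  Its mass over a component counts the zeros of $s$ there.  For
this step we use, as in~\cite{OR}, the constancy of an Euler characteristic on an
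open and closed part of a proper family.  To compute the Chern class, we regard
the elements of $E$ as polynomials in one variable and filter them by degree.
The norm on the $k$th quotient is the least norm of a monic polynomial of degree
$k$.  Such weighted Chebyshev constants appear as quotient norms along a flag in
Witt Nystr\"om's Chebyshev transform~\cite{WN}.  Here the minimum is attained by
a polynomial whose roots lie on the coordinate hyperplanes.  It can therefore be
read off from the tree, and its logarithm is~\eqref{eq:tau.intro}.

\medskip
\noindent\textbf{Outline of the paper.}
Section~\ref{sec:prelim} fixes notation and states the results on models and
measures which we use.  In Section~\ref{sec:cheb} we solve the Chebyshev problem
(Proposition~\ref{prop:cheb}).  In Section~\ref{sec:model} we show that, after a
generically finite base change, the norm and the filtration come from a model
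over the valuation ring (Proposition~\ref{prop:model}).  The main work there is
to extend them across the lines with a vanishing Pl\"ucker coordinate.
Section~\ref{sec:local} contains the localization statement for top Chern
classes (Proposition~\ref{prop:local}).  These are combined in
Section~\ref{sec:main}, and Section~\ref{sec:example} treats the
surface~\eqref{eq:vig}.

\section{Tropical lines and models}\label{sec:prelim}

We write $R$ for the valuation ring of $K$ and $\tilde K$ for its residue field.
The Berkovich analytification of a $K$-variety $Y$ is $Y^\an$, and the completed
residue field of $\xi\in Y^\an$ is $\cH(\xi)$.  A connected scheme has connected
analytification, and a dense open subscheme has dense
analytification~\cite[\S3.4]{Ber}.

\subsection*{Piecewise linear functions}
A function on a real coordinate space is called \emph{piecewise linear} if it is
continuous, and is affine with rational slopes on each member of a finite cover
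by polyhedra.  Equivalently, it is a difference of two maxima of finitely many
affine functions with rational slopes.  If $h$ is piecewise linear and $T$ is a
tropical cycle, then $h\cdot T$ denotes the weighted corner locus of $h$ on
$T$~\cite{AR}.  We allow rational weights, and we choose the sign so that convex
functions give nonnegative weights.  The product $h_1\cdots h_j\cdot T$ is
symmetric and multilinear in the $h_i$.  It is local, and it depends only on the
restrictions of the $h_i$ to $T$.

\subsection*{The Grassmannian}
Tropical projective space is
$\TP^n=([-\infty,\infty)^{n+1}\setminus\{(-\infty,\dots,-\infty)\})/\R$, and
$\trop:\PP^{n,\an}\to\TP^n$ is given by $X_i=\log|x_i|$.  We identify its finite
part with $\R^n$ by setting $X_0=0$.

Let $n\ge2$, let $\Gr$ be the Grassmannian of lines in $\PP^n$, and put
$N=\dim\Gr=2n-2$.  Let $U\subset\Gr$ be the open set on which no Pl\"ucker
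coordinate vanishes.  It is closed in the torus with coordinates
$p_{ij}/p_{01}$.  Its tropicalization $\tG$ is the space of trees, with all
weights equal to one, and does not depend on $K$~\cite{SS}.  The image
$\overline\tG$ of $\Gr^\an$ in tropical projective space is the closure of
$\tG$.

For $P\in\overline\tG$ set $P_{ji}=P_{ij}$ and $P_{ii}=-\infty$.  The tropical
line $L_P\subseteq\TP^n$ consists of the points
\begin{equation}\label{eq:span}
 X_i=\max_{0\le j\le n}(\sigma_j+P_{ji}),\qquad \sigma\in[-\infty,\infty)^{n+1},
\end{equation}
for those $\sigma$ for which some $X_i$ is finite.  A point $\ell\in\Gr^\an$ is a
line over $\cH(\ell)$.  Since a tropicalized linear space is the tropical span
of its cocircuits~\cite{YY}, we have $\trop(\ell^\an)=L_{\trop(\ell)}$.

\subsection*{Tropical Fano sets}
A \emph{tropical form} of degree $d\ge1$ is an expression
$F(X)=\max_{|u|=d}(c_u+\langle u,X\rangle)$, where
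$u\in\mathbf{Z}_{\ge0}^{n+1}$ and $c_u\in[-\infty,\infty)$, and where the
coefficients of the $n+1$ pure powers are finite.  We use the convention
$0\cdot(-\infty)=0$.  The difference $F(X)-d\max_iX_i$ is then a bounded
continuous function on $\TP^n$.  The set $V(F)\subseteq\TP^n$ on which the
maximum is attained at least twice is closed, and it contains
$\trop(V(f)^\an)$ for every lift $f$.

From now on we fix $\bF=(F_1,\dots,F_m)$ with $\sum_\nu(d_\nu+1)=N$, and we put
\[ \Fano(\bF)=\{P\in\overline\tG: L_P\subseteq V(F_\nu)\text{ for all }\nu\}. \]

\begin{lem}\label{lem:fano}
The set $\Fano(\bF)$ is compact and has finitely many connected components.
\end{lem}

\begin{proof}
Suppose that the point~\eqref{eq:span} lies outside $V(F_\nu)$.  For fixed
$\sigma$ it depends continuously on $P$, so it lies outside $V(F_\nu)$ for all
nearby $P$.  Hence $\Fano(\bF)$ is closed.  Now fix the set of coordinates of $P$
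which equal $-\infty$.  On this stratum, $\Fano(\bF)$ is defined by a
first-order formula in the ordered $\Q$-vector space $\R$.  By elimination of
quantifiers it is a finite union of convex sets.
\end{proof}

\subsection*{Models and measures}
Let $Y$ be an integral projective $K$-variety of dimension $N$.  A \emph{model}
of $Y$ is a flat proper $R$-scheme $\cY$ with generic fiber $Y$.  It is finitely
presented, and it has a surjective reduction map
$\red:Y^\an\to\cY_{\tilde K}$.  A vector bundle $\cE$ on $\cY$ determines a
lattice in each fiber of $\cE_K$ over $Y^\an$, and hence a continuous norm on
$\cE_K$, which we call a \emph{model norm}.  A section $s$ of $\cE$ satisfies
$\|s(\xi)\|<1$ exactly when it vanishes at $\red(\xi)$.  A Cartier divisor on
$\cY$ which is trivial on $Y$ determines a \emph{model function}, given by
$-\log|\gamma|$ in terms of local equations $\gamma$.

We use the following facts.  For the first two, see~\cite[\S7]{Gub} and
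\cite[\S2]{GM}; for the third, see~\cite{CL} and~\cite[\S10]{GK}.
\begin{enumerate}
\item[(M1)] Any finite set of models is dominated by a model with reduced
special fiber.  On such a model, a divisor with nonnegative model function is
effective.
\item[(M2)] The rational multiples of model functions are uniformly dense among
the continuous functions on $Y^\an$, and are closed under maxima and minima.
\item[(M3)] If $\cY_{\tilde K}$ is reduced, the generic point of each
irreducible component $W$ has a unique preimage $\xi_W\in Y^\an$, and $\xi_W$
lies over the generic point of $Y$.  For line bundles $\cL_1,\dots,\cL_N$ on
$\cY$, the \emph{Chambert-Loir measure}
\[ \mu=\sum_W(\cL_1\cdots\cL_N\cdot W)\,\delta_{\xi_W} \]
depends only on the associated normed line bundles on $Y$.
\end{enumerate}

\begin{thm}[Gubler--K\"unnemann]\label{thm:GK}
In the situation of \textup{(M3)}, let $Y^\circ\subseteq Y$ be a dense open
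subset, and let $\varphi$ be a finite morphism of degree $e$ from $Y^\circ$ onto
an integral closed subvariety $S$ of a torus.  Suppose that each $\cL_j$ has a
nowhere vanishing section $\sigma_j$ on $Y^\circ$ with
$-\log\|\sigma_j\|=h_j\circ\trop\circ\varphi$, where $h_j$ is piecewise linear.
Then
\[ (\trop\circ\varphi)_*\mu=e\;h_1\cdots h_N\cdot\Trop(S). \]
\end{thm}

This is~\cite[Theorem~10.5]{GK}, which identifies $\mu$ with the product of the
first Chern $\delta$-forms, read in a tropical chart through which $\varphi$
factors.  In such a chart the $j$th form is the corner locus of $h_j$.  The
factor $e$ comes from the projection formula and the Sturmfels--Tevelev
multiplicity formula.

\section{Chebyshev functions}\label{sec:cheb}

In this section $F$ is a single tropical form of degree $d$.  We begin by
writing~\eqref{eq:tau.intro} in a way that makes sense for every real vector
$P=(P_{ij})$ with $P_{01}=0$.  For $1\le j\le n$ and $\rho\in\R$, define
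$X^j(\rho)\in\R^{n+1}$ by
\begin{equation}\label{eq:path}
 X^j_0(\rho)=0,\qquad
 X^j_i(\rho)=\max\big(\rho+P_{0i},\,P_{ij}-P_{0j}\big)\quad(1\le i\le n).
\end{equation}
We will see below that for $P\in\tG$ these $n$ paths cover $L_P\cap\R^n$.

\begin{defn}
For $|u|=d$ and $0\le k\le d$, put
\begin{align*}
 \lambda_u(P)&=\max_{1\le j\le n}\ \sup_{\rho\in\R}
   \big(\langle u,X^j(\rho)\rangle-F(X^j(\rho))\big),\\
 \tau^F_k(P)&=\min_{u:\,u_0=d-k}\Big(\lambda_u(P)-\sum_{i=1}^nu_iP_{0i}\Big).
\end{align*}
We call $\tau_k^F$ the $k$th \emph{Chebyshev function} of $F$.
\end{defn}

\begin{lem}\label{lem:PL}
The functions $\lambda_u$ and $\tau^F_k$ are finite and piecewise linear.
\end{lem}

\begin{proof}
We have $\langle u,X\rangle\le d\max_iX_i$, so $\langle u,X\rangle-F(X)$ is
bounded above.  Thus $\lambda_u$ is finite.  It is a supremum of functions of
$P$ with a common Lipschitz constant, so it is continuous.  Its graph is
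definable in the ordered $\Q$-vector space $\R$, so it has finitely many affine
pieces, with rational slopes.  The assertion for $\tau_k^F$ follows.
\end{proof}

In particular the cycle $Z_\bF$ of the introduction is defined.  The slopes of
$\tau_k^F$ need not be integers, so a priori $Z_\bF$ has rational weights.

Let $E_d$ be the vector bundle on $\Gr$ with fiber $H^0(\ell,\cO(d))$ at $\ell$.
Put $\Phi(x)=\max_ue^{c_u}|x^u|$.  For $\ell\in\Gr^\an$ and $g$ in the fiber of
$E_d$ at $\ell$, define
\begin{equation}\label{eq:norm}
 \|g\|_F=\sup_{\xi\in\ell^\an}\frac{|g(\xi)|}{\Phi(\xi)} .
\end{equation}
The quotient is a continuous function on $\ell^\an$, and its supremum is
unchanged by extending the field $\cH(\ell)$.

\begin{lem}\label{lem:unit}
If $f$ is a lift of $F$, then $\|f|_\ell\|_F\le1$.  Equality holds whenever
$L_{\trop(\ell)}\not\subseteq V(F)$.
\end{lem}

\begin{proof}
We have $|f|\le\Phi$ everywhere.  At a point $\xi$ with $\trop(\xi)\notin V(F)$
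one term of $f$ is larger than all the others, so $|f(\xi)|=\Phi(\xi)$.
\end{proof}

Now let $\ell\in U^\an$, normalize $p_{01}=1$, and put $P=\trop(\ell)$.  The
function $t=y_1$ is a coordinate on $\ell$, and there are
$b_1,\dots,b_n\in\cH(\ell)$ with
\begin{equation}\label{eq:param}
 y_i=p_{0i}(t-b_i),\qquad b_j-b_i=\frac{p_{ij}}{p_{0i}\,p_{0j}} .
\end{equation}
Dividing by $x_0^d$ identifies $E_d|_U$ with the bundle of polynomials in $t$ of
degree at most $d$.  The monomial $x^u$ becomes a polynomial of degree $d-u_0$
with leading coefficient $\prod_{i\ge1}p_{0i}^{u_i}$.

\begin{prop}\label{prop:cheb}
Let $\ell\in U^\an$ and $P=\trop(\ell)$.
\begin{enumerate}
\item We have $\log\|x^u\|_F=\lambda_u(P)$.
\item The least norm of a monic polynomial of degree $k$ is
$\exp\tau^F_k(P)$.  It is attained by a scalar multiple $g_k$ of a monomial
$x^u$.
\item The basis $g_0,\dots,g_d$ is orthogonal:
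$\|\sum_k e_kg_k\|_F=\max_k|e_k|\,\|g_k\|_F$.
\end{enumerate}
\end{prop}

\begin{proof}
We may extend $\cH(\ell)$ to a complete algebraically closed field.  Let
$\zeta_{j,\rho}\in\ell^\an$ be the supremum norm on the disc
$|t-b_j|\le e^\rho$, so that
\begin{equation}\label{eq:disc}
 |t-a|(\zeta_{j,\rho})=\max(e^\rho,|a-b_j|)
\end{equation}
for every scalar $a$.  By~\eqref{eq:param} we have
$\trop(\zeta_{j,\rho})=X^j(\rho)$.

Let $\xi\in\ell^\an$ be a point at which no $x_i$ vanishes.  Choose $j$ so that
$|t-b_j|(\xi)$ is least, and call this value $e^\rho$.  The ultrametric
inequality gives $|t-a|(\xi)\le|t-a|(\zeta_{j,\rho})$ for all $a$.  Equality
holds for $a=b_i$: this is automatic if $|b_i-b_j|>e^\rho$, and otherwise it
follows from the choice of $j$.  Hence $\trop(\xi)=X^j(\rho)$, and
$|g(\xi)|\le|g(\zeta_{j,\rho})|$ for every polynomial $g$.  This shows that the
paths~\eqref{eq:path} cover $L_P\cap\R^n$.  Since such points $\xi$ are dense, it
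also shows that the supremum in~\eqref{eq:norm} may be taken over the points
$\zeta_{j,\rho}$.  Part (1) follows.

For (2), let $a$ be a scalar, and let $b_i$ be a point nearest to $a$ among
$b_1,\dots,b_n$.  For every $j$ we have
\[ |b_i-b_j|\le\max(|a-b_i|,|a-b_j|)=|a-b_j| . \]
By~\eqref{eq:disc}, $|t-b_i|\le|t-a|$ at every $\zeta_{j,\rho}$.  So moving each
root of a monic polynomial to a nearest $b_i$ does not increase its norm.  The
resulting polynomial is $x^u/\prod_{i\ge1}p_{0i}^{u_i}$ for some $u$ with
$u_0=d-k$, and (2) follows from (1).

For (3), let $g=\sum_{k\le j}e_kg_k$.  The minimality of $g_j$ gives
$\|e_jg_j\|_F\le\|g\|_F$, and therefore also $\|g-e_jg_j\|_F\le\|g\|_F$.  By
induction on $j$, every term has norm at most $\|g\|_F$.
\end{proof}

\begin{eg}
Let $n=2$ and $F=\max(X_0,X_1,X_2)$.  The vertex $(v_1,v_2)$ of $L_P$ gives
integral coordinates on $\tG=\R^2$, with $P_{02}=v_2-v_1$.  Evaluating
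\eqref{eq:tau.intro} along the three legs gives
\[ -\tau_0^F=\max(0,\min(v_1,v_2)),\qquad -\tau_1^F=\max(0,v_2-v_1). \]
The second function cuts out the diagonal, on which the first restricts to
$\max(0,v_1)$.  So $Z_F$ is the origin with weight one, corresponding to the
line $V(F)$ itself.  Note that $-\tau_0^F$ is not convex.
\end{eg}

\section{A model of the bundle of forms}\label{sec:model}

In this section and the next we assume that $|K^\times|=\R_{>0}$.  Let
$E=\bigoplus_\nu E_{d_\nu}$, a bundle of rank $N$, and let $\|\cdot\|_\bF$ be the
maximum of the norms $\|\cdot\|_{F_\nu}$.  Lifts $f_\nu$ of the $F_\nu$ define a
section $s$ of $E$.  Its zero scheme $Z(s)$ is the Fano scheme of lines on
$V(f_1,\dots,f_m)$.

Over $U$, we filter the summands of $E$ by degree in $t$, one summand after
another.  This gives a full flag of subbundles, which we call the \emph{degree
flag}.  Its quotients are indexed by the pairs $(\nu,k)$ with $0\le k\le d_\nu$.
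The quotient with index $(\nu,k)$ is generated by $t^k$.  By
Proposition~\ref{prop:cheb}(2), this generator has norm $\exp\tau_k^{F_\nu}$.

\begin{prop}\label{prop:model}
There exist an integral projective variety $Y$, a surjective morphism
$\pi:Y\to\Gr$ which is finite over $U$, a model $\cY$ of $Y$, and a vector bundle
$\cE$ on $\cY$ extending $\pi^*E$, with the following properties.  Here
$Y^\circ=\pi^{-1}(U)$.
\begin{enumerate}
\item The model norm of $\cE$ equals $\|\cdot\|_\bF$ on $(Y^\circ)^\an$.
\item The section $\pi^*s$ extends to a section of $\cE$.
\item The degree flag on $Y^\circ$ extends to a full flag of subbundles of $\cE$.
\end{enumerate}
\end{prop}

\begin{proof}
We let $u$ run over the monomials of all the summands $E_{d_\nu}$, omitting $\nu$
from the notation.  By Lemma~\ref{lem:PL}, each $\lambda_u$ is a difference of
two maxima of affine functions.  Let $q$ be a common denominator of their slopes.
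Let $Y^\circ$ be the normalization of $U$ in a finite extension of $K(U)$ which
contains $q$th roots of all the $p_{ij}/p_{01}$.  By
Proposition~\ref{prop:cheb}(1) there are finitely many units $A_{u,a}$ and
$B_{u,b}$ on $Y^\circ$ such that
\[ \|x^u\|_\bF=\frac{\max_a|A_{u,a}|}{\max_b|B_{u,b}|}\qquad\text{on }(Y^\circ)^\an . \]
For each $u$, the tuples $(A_{u,a})_a$ and $(B_{u,b})_b$ define morphisms from
$Y^\circ$ to projective spaces.  Choose a normal projective compactification $Y$
of $Y^\circ$ to which these morphisms and the morphism to $\Gr$ all extend.  Since
$Y^\circ\to U$ is finite, $Y^\circ$ is the whole preimage of $U$.

Let $M_u$ be the tensor product of the pullback of $\cO(-1)$ under the first of
these morphisms and the pullback of $\cO(1)$ under the second.  It carries a model
norm, and it has a nowhere vanishing section $\sigma_u$ on $Y^\circ$ with
$\|\sigma_u\|=\|x^u\|_\bF$.  Give $M=\cO_Y\oplus\bigoplus_uM_u$ the maximum norm.
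Over $Y^\circ$ define
\[ \psi:M\longrightarrow\pi^*E,\qquad 1\longmapsto\pi^*s,\quad\sigma_u\longmapsto x^u . \]
By Lemma~\ref{lem:unit}, $\psi$ does not increase norms.  By
Proposition~\ref{prop:cheb}(3), at each point of $(Y^\circ)^\an$ the sum of some
$N$ of the $M_u$ maps isometrically onto the fiber of $\pi^*E$.  Thus
$\|\cdot\|_\bF$ is the quotient norm for $\psi$.

We claim that $\psi$ extends to a surjection on all of $Y$.  Let $\|\cdot\|_0$ be
the norm on $E$ obtained by using $\max_i|x_i|^{d_\nu}$ in place of $\Phi$
in~\eqref{eq:norm}.  This is the model norm coming from the Grassmannian over $R$,
so it is continuous.  There is a constant $c\ge1$ with
$c^{-1}\|\cdot\|_0\le\|\cdot\|_\bF\le c\,\|\cdot\|_0$.  Therefore $\psi$ is bounded
on $(Y^\circ)^\an$ with respect to norms which are continuous on $Y^\an$.  It
cannot have a pole along a divisor, and since $Y$ is normal, it extends.  For the
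norm induced by $\|\cdot\|_0$, the map
$\bigwedge^N\psi:\bigwedge^NM\to\det\pi^*E$ has norm at least $c^{-N}$ at every
point of $(Y^\circ)^\an$.  By density the same bound holds on $Y^\an$.  This proves
the claim.

Choose a model of $Y$ on which the $M_u$ extend to line bundles inducing their
norms, and let $\cM$ be the resulting extension of $M$.  The surjection $\psi$
embeds $Y$ in the generic fiber of the Grassmann bundle of rank $N$ quotients of
$\cM$.  Let $\cY$ be the scheme-theoretic closure of $Y$ there, and let $\cE$ be the
universal quotient.  The lattice of $\cE$ at a point of $Y^\an$ is the image of the
lattice of $\cM$.  So its model norm is the quotient norm, which gives (1).  The
trivial summand of $\cM$ gives (2).

Finally, the degree flag is a section over $Y^\circ$ of the bundle of full flags in
$\cE$.  Replace $\cY$ by the scheme-theoretic closure of this section, and $Y$ by
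its generic fiber.  This leaves $Y^\circ$ unchanged, preserves (1) and (2), and
gives (3).
\end{proof}

\section{Localization of Euler numbers}\label{sec:local}

Let $Y$ be an integral projective $K$-variety of dimension $N$ and let $\cY$ be a
model of $Y$.  Let $\cE$ be a vector bundle of rank $N$ on $\cY$, with a full flag
of subbundles whose quotients are $\cL_1,\dots,\cL_N$.  Let $\mu$ be the
Chambert-Loir measure of $\cL_1,\dots,\cL_N$.

A section $s$ of $\cE$ has a Koszul complex $\cK(s)$, with terms
$\bigwedge^i\cE^\vee$, which is exact away from the zeros of $s$.  Suppose that the
zero scheme is the disjoint union of closed subschemes $\cZ_0$ and $\cZ_1$, and let
$\iota$ be the inclusion of the complement of $\cZ_1$.  We call
$R\iota_*\iota^*\cK(s)$ the \emph{part of $\cK(s)$ along $\cZ_0$}.  It agrees with
$\cK(s)$ away from $\cZ_1$ and is zero away from $\cZ_0$.  Hence it is a perfect
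complex, and its formation commutes with pullback.

\begin{prop}\label{prop:local}
Let $\Sigma_0,\Sigma_1\subseteq Y^\an$ be disjoint compact sets whose union contains
$\{\|s\|<1\}$.  Let $Z_0$ be the union of those connected components of the zero
scheme of $s_K$ whose analytifications lie in $\Sigma_0$, and let $\cK_0$ be the part
of $\cK(s_K)$ along $Z_0$.  Then $\mu$ is supported on $\Sigma_0\cup\Sigma_1$, and
\[ \mu(\Sigma_0)=\chi(Y,\cK_0). \]
\end{prop}

\begin{proof}
It suffices to prove the formula when $\mu$ is supported on $\Sigma_0\cup\Sigma_1$.
Indeed, the support of $\mu$ is finite.  Each of its points outside
$\Sigma_0\cup\Sigma_1$ may be added to either of the two sets without changing $Z_0$,
so the formula forces its mass to be zero.

By (M2) there is a model function $\theta$ with values in an interval $[0,c]$, where
$c>0$, such that $\theta=0$ on $\Sigma_0$ and $\theta=c$ on $\Sigma_1$.  By (M1) we
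may assume that $\cY_{\tilde K}$ is reduced, and that $c-\theta$ and $\theta$ come
from effective divisors on $\cY$.  Let $A$ and $B$ be their supports.  Then
\[ \red^{-1}(A)=\{\theta<c\},\qquad\red^{-1}(B)=\{\theta>0\},\qquad A\cup B=\cY_{\tilde K}. \]

Let $\cZ\subseteq\cY$ be the zero scheme of $s$.  On
$\red^{-1}(\cZ_{\tilde K})=\{\|s\|<1\}$ the function $\theta$ takes only the values
$0$ and $c$.  Since $\red$ is surjective, $\cZ_{\tilde K}$ is the disjoint union of
its closed subsets $\cZ_{\tilde K}\cap A$ and $\cZ_{\tilde K}\cap B$.  As $\cZ$ is
proper over the henselian local ring $R$, this decomposition lifts to a decomposition
$\cZ=\cZ_0\sqcup\cZ_1$~\cite{Stacks}.  A point of $\cZ_K^\an$ reduces into $A$ exactly
when it lies in $\Sigma_0$, so the generic fiber of $\cZ_0$ is $Z_0$.

Let $\cK$ be the part of $\cK(s)$ along $\cZ_0$.  Since $\cY$ is flat, proper and
finitely presented over $R$, the complex $R\Gamma(\cY,\cK)$ is perfect and commutes
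with base change~\cite{Stacks}.  Therefore
\begin{equation}\label{eq:chi}
 \chi(Y,\cK_0)=\chi(\cY_{\tilde K},\cK_{\tilde K}).
\end{equation}

The function $\cG\mapsto\chi(\cK_{\tilde K}\otimes^{L}\cG)$ is additive on coherent
sheaves on $\cY_{\tilde K}$.  We evaluate it on $\cO_W$, where $W$ is an integral
closed subscheme.  If $W\not\subseteq A$, then $W\subseteq B$.  In this case $W$ is
disjoint from $\cZ_0$ and the value is zero.  If $W\subseteq A$, then $W$ is disjoint
from $\cZ_1$.  In this case $\cK$ restricts on $W$ to the whole Koszul complex, whose
class is $\prod_j(1-[\cL_j^{-1}])$.  By~\cite[Chapter~I]{Kle}, the Euler
characteristic of this class on $W$ is $(\cL_1\cdots\cL_N\cdot W)$ if $\dim W=N$, and
is zero if $\dim W<N$.

The class of $\cO_{\cY_{\tilde K}}$ is the sum of the classes of the structure sheaves
of its irreducible components, plus a combination of classes $[\cO_W]$ with
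$\dim W<N$.  So the right side of~\eqref{eq:chi} is the sum of
$(\cL_1\cdots\cL_N\cdot W)$ over the components $W\subseteq A$.  This is
$\mu(\{\theta<c\})$, which equals $\mu(\Sigma_0)$.
\end{proof}

\section{Lifting theorems for lines}\label{sec:main}

We drop the assumption on $|K^\times|$.  Let $f_\nu$ be lifts of the $F_\nu$, and let
$s$ be the associated section of $E$.  Tropicalization maps $Z(s)^\an$ continuously
into $\Fano(\bF)$.  So for each connected component $C$ of $\Fano(\bF)$, the lines
tropicalizing into $C$ form an open and closed subscheme $Z(s)_C$ of $Z(s)$.

\begin{thm}\label{thm:main}
The cycle $Z_\bF$ is supported on $\Fano(\bF)$.  If $C$ is a connected component of
$\Fano(\bF)$ and $Z(s)_C$ is finite, then
\[ \length Z(s)_C=m_\bF(C). \]
\end{thm}

\begin{proof}
The scheme $Z(s)_C$ commutes with extension of the valued field $K$, so we may assume
that $|K^\times|=\R_{>0}$.  Over such a field every $\bF$ has lifts.  Take
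$\pi:Y\to\Gr$ and $\cE$ as in Proposition~\ref{prop:model}, and let $e$ be the degree
of $\pi$.  Let $\mu$ be the Chambert-Loir measure of the quotients $\cL_{\nu,k}$ of the
flag.  The model norm of $\cL_{\nu,k}$ is the subquotient norm induced by $\cE$.  So on
$Y^\circ$ it has the nowhere vanishing section $t^k$, with
$-\log\|t^k\|=-\tau_k^{F_\nu}\circ\trop\circ\pi$.  Theorem~\ref{thm:GK} gives
\begin{equation}\label{eq:push}
 (\trop\circ\pi)_*\mu=e\,Z_\bF .
\end{equation}

Let $\Sigma_0$ and $\Sigma_1$ be the preimages in $Y^\an$ of $C$ and of
$\Fano(\bF)\setminus C$.  They are compact by Lemma~\ref{lem:fano}.  The set
$\{\|\pi^*s\|<1\}$ is open, so its intersection with $(Y^\circ)^\an$ is dense in it.
By Lemma~\ref{lem:unit} this intersection lies in the closed set
$\Sigma_0\cup\Sigma_1$.  Hence so does the whole set, and
Proposition~\ref{prop:local} applies.  Together with~\eqref{eq:push}, it shows that
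$Z_\bF$ is supported on $\Fano(\bF)$ and that
\[ e\,m_\bF(C)=\chi(Y,L\pi^*\cK_C)=\chi(\Gr,\cK_C\otimes^LR\pi_*\cO_Y), \]
where $\cK_C$ is the part of $\cK(s)$ along $Z(s)_C$.

Suppose now that $Z(s)_C$ is finite.  At each of its points, the $N$ coordinates of $s$
form a system of parameters in the regular local ring of $\Gr$.  They are therefore a
regular sequence, and $\chi(\cK_C)=\length Z(s)_C$.  Moreover,
$\chi(\cK_C\otimes^L\cG)=0$ for every coherent sheaf $\cG$ whose support has dimension
less than $N$~\cite[Chapter~IV]{Ser}.  The class of $R\pi_*\cO_Y$ is $e[\cO_{\Gr}]$ plus
a combination of such sheaves.  Thus $e\,m_\bF(C)=e\length Z(s)_C$.
\end{proof}

\begin{cor}\label{cor:integers}
Each $m_\bF(C)$ is a nonnegative integer, and $\sum_Cm_\bF(C)=\int_{\Gr}c_N(E)$.  If
$m_\bF(C)>0$, then every lift of $\bF$ contains a line tropicalizing into $C$.
\end{cor}

\begin{proof}
For the first assertion we work over a field with $|K^\times|=\R_{>0}$.  Replace each
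coefficient $-\infty$ of $F_\nu$ by a real number smaller than all the coefficients of
the pure powers.  The new terms never attain the maximum, so $\Fano(\bF)$ and $Z_\bF$
are unchanged.  The lifts of $\bF$ are now Zariski dense in the space of all systems of
the given degrees.  The pairs consisting of a system and a line on it form a vector
bundle over $\Gr$, whose total space has the same dimension as the space of systems.  So
some lift has finite Fano scheme.  Its length is $\int c_N(E)$, and we apply
Theorem~\ref{thm:main} to this lift.

For the second assertion, apply Theorem~\ref{thm:main} to a lift for which $Z(s)_C$ is
empty.
\end{proof}

The sum is $27$ for cubic surfaces, $16$ for intersections of two quadrics in $\PP^4$,
and $2875$ for quintic threefolds.  The Fano scheme of a smooth cubic surface consists
of $27$ reduced points in every characteristic, so the Corollary of the introduction
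follows.  It applies to every lift of a smooth tropical cubic surface, since such lifts
are smooth~\cite[\S4.5]{MS}.

\begin{rem}
Although~\eqref{eq:tau.intro} singles out the coordinate $x_0$, the cycle $Z_\bF$ does
not depend on the order of the coordinates.  In the last step of the proof of
Proposition~\ref{prop:model} we may extend the degree flags for all orders at once.  For
each of them, the mass of $\mu$ at $\xi_W$ is the degree of $c_N(\cE|_W)$.  The claim
now follows from~\eqref{eq:push}.
\end{rem}

\begin{rem}
Corollary~\ref{cor:integers} shows that $Z_\bF$ has nonnegative integer weight at every
isolated point of $\Fano(\bF)$.  On a component of positive dimension we assert this
only for the sum of the weights.
\end{rem}

\section{An example}\label{sec:example}

We return to Vigeland's family.  Let $n=d=3$ and set $X_0=0$.  Suppose that the four
monomials of~\eqref{eq:vig} have coefficient $0$ in $F$, and that all other coefficients
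are negative.  Put
\[ F_0=\max(0,\ X_3,\ 2X_1+X_2,\ X_1+2X_3). \]
For $0\le r\le\infty$, let $P_r\in\overline\tG$ have $P_{12}=-r$ and all other
coordinates zero, and let $C$ be the set of these points.  The line $L_{P_r}$ has legs
in the directions $(1,1,1)$ and $-e_3$ at the origin, and legs in the directions $-e_1$
and $-e_2$ at $(-r,-r,0)$.  For $r=\infty$ the last two legs are absent.

We first check that $C$ is a connected component of $\Fano(F)$.  On each $L_{P_r}$ we
have $F_0=3\max(0,X_1,X_2,X_3)$, and two terms of $F_0$ attain this value.  Every other
term of $F$ is smaller by at least a fixed positive amount.  So $C\subseteq\Fano(F)$.
By compactness, the other terms remain smaller than $F_0$ on $L_P$ for all $P$ in a
neighborhood of $C$.  We may also assume that $P_{12}$ is the only coordinate which can
be infinite in this neighborhood.  If such a line lies on $V(F)$, then its legs satisfy
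the following conditions:
\[
\begin{array}{ll}
 \text{direction }-e_1: & X_3=0,\\
 \text{direction }-e_3: & 2X_1+X_2=0,\\
 \text{direction }(1,1,1): & X_1+X_2=2X_3,\\
 \text{direction }-e_2: & \max(0,X_3,X_1+2X_3)\text{ is attained twice.}
\end{array}
\]
When $P_{12}=-\infty$, the first condition holds on the ray in direction $-e_1-e_2$.  In
that case, or when the legs $-e_1$ and $-e_2$ share a vertex, the first three conditions
give $P\in C$.  For the other two types of tree, with bounded edge of lattice length
$l>0$, they force the leg $-e_2$ to start at $(0,2l,l)$ or at $(l,-2l,-l)$.  The last
condition fails at both points.  Hence $C$ is open and closed in $\Fano(F)$.

Now let $f$ be any lift of $F$.  The four exponents in~\eqref{eq:vig} span a unimodular
simplex.  After scaling $f$ and the $y_i$ by units, we may therefore assume that $f$
reduces to~\eqref{eq:vig}.  The lines tropicalizing into $C$ are those of the form
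\[ (y_1,y_2,y_3)=(t,\ \gamma+\delta t,\ a+bt),\qquad
   |a|=|b|=|\delta|=|\gamma b-a\delta|=1,\quad|\gamma|\le1, \]
and such a line tropicalizes to $P_r$ with $r=-\log|\gamma|$.  The restriction of $f$ to
this line reduces to
\[ (1+a)+(b+a^2)\,t+(\gamma+2ab)\,t^2+(\delta+b^2)\,t^3 . \]
The four coefficients have a single common zero, $(a,b,\gamma,\delta)=(-1,-1,-2,-1)$.
It is simple, and $\gamma b-a\delta=1$ there.  By Hensel's lemma, exactly one line on
$V(f)$ tropicalizes into $C$, and it has multiplicity one.  Theorem~\ref{thm:main} gives
$m_F(C)=1$.

Near $C$, the Chebyshev functions of $F$ agree with those formed from $F_0$.  The latter
are homogeneous under positive scaling of $P$, so their product with $\tG$ can have mass
only at $P_0$.  Thus $Z_F$ selects the member $L_{P_0}$ of the family, with weight one.
If the residue characteristic is not $2$, then $\gamma$ is a unit, and the algebraic line
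does tropicalize to $P_0$.  This agrees with the obstructions found in~\cite{BK,BS}.

Suppose instead that $0<|2|<1$.  Take $F$ so that the coefficient of $y_1^2$ is
$\log|2|$ and the remaining fifteen negative coefficients are smaller, and fix lifts of
these fifteen.  Choose any $\gamma\in K$ with $|\gamma|<|2|$.  The coefficients of $1$,
$t$ and $t^3$ in the restriction of $f$ do not involve the coefficient of $y_1^2$.  By
Hensel's lemma we can make them vanish by choosing $a,b,\delta\equiv-1$.  We then choose
the coefficient of $y_1^2$ so that the coefficient of $t^2$ vanishes too.  It differs
from $-2ab$ by less than $|2|$, so it has absolute value $|2|$, and $f$ is a lift of $F$.
Its line over $C$ tropicalizes to $P_r$ with $r=-\log|\gamma|$.

So for this one tropical surface, the line can lie at any $r>-\log|2|$ in the value
group, or at $r=\infty$.  Theorem~\ref{thm:main} would therefore be false if $C$ were
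replaced by its individual points, or if the boundary of the Grassmannian were left out.

\begin{thebibliography}{RSS16}

\bibitem[AR10]{AR}
L.~Allermann and J.~Rau, \emph{First steps in tropical intersection theory}, Math. Z.
\textbf{264} (2010), 633--670.

\bibitem[Ber90]{Ber}
V.~G. Berkovich, \emph{Spectral theory and analytic geometry over non-Archimedean
fields}, Math. Surveys Monogr., vol.~33, Amer. Math. Soc., 1990.

\bibitem[BK12]{BK}
T.~Bogart and E.~Katz, \emph{Obstructions to lifting tropical curves in surfaces in
3-space}, SIAM J. Discrete Math. \textbf{26} (2012), 1050--1067.

\bibitem[BS15]{BS}
E.~Brugall\'e and K.~Shaw, \emph{Obstructions to approximating tropical curves in
surfaces via intersection theory}, Canad. J. Math. \textbf{67} (2015), 527--572.

\bibitem[CD19]{CD}
M.~A. Cueto and A.~Deopurkar, \emph{Anticanonical tropical cubic del Pezzos contain
exactly 27 lines}, preprint, 2019.

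\bibitem[CL06]{CL}
A.~Chambert-Loir, \emph{Mesures et \'equidistribution sur les espaces de Berkovich},
J. Reine Angew. Math. \textbf{595} (2006), 215--235.

\bibitem[Gei20]{Gei}
A.~Geiger, \emph{On realizability of lines on tropical cubic surfaces and the
Brundu--Logar normal form}, Matematiche (Catania) \textbf{75} (2020).

\bibitem[GK17]{GK}
W.~Gubler and K.~K\"unnemann, \emph{A tropical approach to nonarchimedean Arakelov
geometry}, Algebra Number Theory \textbf{11} (2017), 77--180.

\bibitem[GM19]{GM}
W.~Gubler and F.~Martin, \emph{On Zhang's semipositive metrics}, Doc. Math.
\textbf{24} (2019), 331--372.

\bibitem[Gub98]{Gub}
W.~Gubler, \emph{Local heights of subvarieties over non-Archimedean fields}, J. Reine
Angew. Math. \textbf{498} (1998), 61--113.

\bibitem[JPS20]{JPS}
M.~Joswig, M.~Panizzut, and B.~Sturmfels, \emph{The Schl\"afli fan}, Discrete Comput.
Geom. \textbf{64} (2020), 355--381.

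\bibitem[Kle66]{Kle}
S.~L. Kleiman, \emph{Toward a numerical theory of ampleness}, Ann. of Math. (2)
\textbf{84} (1966), 293--344.

\bibitem[MR20]{MR}
C.~Y. Mak and H.~Ruddat, \emph{Tropically constructed Lagrangians in mirror quintic
threefolds}, Forum Math. Sigma \textbf{8} (2020), e58.

\bibitem[MS15]{MS}
D.~Maclagan and B.~Sturmfels, \emph{Introduction to tropical geometry}, Grad. Stud.
Math., vol.~161, Amer. Math. Soc., 2015.

\bibitem[OR13]{OR}
B.~Osserman and J.~Rabinoff, \emph{Lifting nonproper tropical intersections}, Tropical
and non-Archimedean geometry, Contemp. Math., vol.~605, Amer. Math. Soc., 2013,
pp.~15--44.

\bibitem[PV22]{PV}
M.~Panizzut and M.~D. Vigeland, \emph{Tropical lines on cubic surfaces}, SIAM J.
Discrete Math. \textbf{36} (2022), 383--410.

\bibitem[RSS16]{RSS}
Q.~Ren, K.~Shaw, and B.~Sturmfels, \emph{Tropicalization of del Pezzo surfaces}, Adv.
Math. \textbf{300} (2016), 156--189.

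\bibitem[Ser00]{Ser}
J.-P. Serre, \emph{Local algebra}, Springer Monogr. Math., Springer, 2000.

\bibitem[SS04]{SS}
D.~Speyer and B.~Sturmfels, \emph{The tropical Grassmannian}, Adv. Geom. \textbf{4}
(2004), 389--411.

\bibitem[Sta]{Stacks}
The Stacks Project Authors, \emph{The Stacks project}, chapters ``Derived categories of
schemes'' (cohomology and base change) and ``\'Etale cohomology'' (proper base change).

\bibitem[Vig10]{Vig}
M.~D. Vigeland, \emph{Smooth tropical surfaces with infinitely many tropical lines},
Ark. Mat. \textbf{48} (2010), 177--206.

\bibitem[WN14]{WN}
D.~Witt Nystr\"om, \emph{Transforming metrics on a line bundle to the Okounkov body},
Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{47} (2014), 1111--1161.

\bibitem[YY07]{YY}
J.~Yu and D.~S. Yuster, \emph{Representing tropical linear spaces by circuits},
Proceedings of FPSAC 2007.

\end{thebibliography}

\end{document}
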